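\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\title{Sobolev Convergence of Howard Iteration\\for Controlled Diffusions without Growth Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Miao's theorem that Howard iteration for finite-horizon problems with controlled diffusion converges, from every smooth initial guess, in the parabolic Sobolev space $W^{2,1}_2$. The difficulty is to show that the Bellman residual is small whenever the value increment is small, although the operator that links them has only measurable coefficients. The original proof uses a growth estimate from Krylov--Safonov theory. We instead compare the rough operator with one fixed smooth operator, using the contraction principle and the weak maximum principle. The residual can then be tested against a smooth function. The hypotheses and conclusions of the theorem are unchanged. The same comparison also yields an algebraic rate of convergence.
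\end{abstract}

\section{Introduction}
A finite-horizon control problem in which the action affects the covariance of the state leads to a fully nonlinear parabolic Bellman equation. Howard's method \cite{Howard} approximates its solution by a sequence of linear equations, each obtained by freezing a policy that is optimal for the previous iterate. It is a form of Newton's method \cite{PB}. The policy depends on the Hessian of the iterate, so the leading coefficients of the linear equations are in general only measurable.

If only the drift is controlled, the principal part is fixed, and geometric convergence is known; see Kerimkulov, \v Si\v ska, and Szpruch \cite{KSS} and Gomes, Guo, Kim, Tran, and Zhang \cite{GGKTZ}. For controlled diffusion, convergence has been proved with Lipschitz selectors \cite{JM}, with entropy regularization and weak dependence of the covariance on the control \cite{TWZ}, and locally for smooth nonlinearities \cite{GGKTZ} or for discretized equations \cite{SS}. Miao \cite{Miao} recently proved global convergence in $W^{2,1}_2$ with no regularity of the policies. The result covers all bounded uniformly elliptic coefficients in one dimension and two structured classes in higher dimensions. We know of no other proof of it.

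The main obstacle is the following. The increment $\delta_n=u^{n+1}-u^n$ and the residual $R_n\ge0$ satisfy $L^{\alpha_n}\delta_n=R_n$, and $\delta_n\to0$ in $L^2$ by monotonicity. One wants to conclude that $R_n\to0$, but the rough operator $L^{\alpha_n}$ cannot be moved onto a test function. Miao removes the lower-order terms, localizes to a cylinder, and applies a growth estimate of J.~Lin \cite{JLin,KrylovLin} to smooth approximations. That estimate belongs to Krylov--Safonov theory and rests on lower bounds of Fabes--Stroock type \cite{FS}. Related lower bounds appear in \cite{Evans,KrylovLp}, and approaches to this theory without covering arguments in \cite{Mooney,Sen}.

We show that none of this theory is needed. There are a smooth operator $L_*$ and constants $\rho<1<\Lambda$ such that, for every policy operator $L$ and every source $r\ge0$,
\begin{equation}\label{eq:intro}
 \norm{L_*^{-1}r}_2\le\Lambda^k\norm{L^{-1}r}_2+C\rho^k\norm r_2,\qquad k=0,1,2,\dots.
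\end{equation}
Hence $L_*^{-1}R_n\to0$, and $L_*$ can be moved onto a test function. We prove \eqref{eq:intro} in half a page from an $L^2$ estimate and the weak maximum principle, two facts that are already needed to define the iterates and show that they increase. The paper uses no Harnack or Aleksandrov inequality and no covering argument. Since \eqref{eq:intro} is quantitative, it also gives an algebraic rate; rates for rough policies are left as a question in \cite{Miao}.

Several ingredients are borrowed. Treating $L$ as a perturbation of $L_*$ is Campanato's method of near operators \cite{Camp94,MPS}, applied to Bellman equations in \cite{SS,ST}. The reversal of nearness in \eqref{eq:swap} is a standard Hilbert space computation. The gain of integrability by interpolation goes back to \cite{Camp67}; see \cite{DL} for the one-dimensional parabolic case. Our linear estimates and the monotonicity of the iterates follow \cite[Lemmas 3.1, 3.2, 4.1]{Miao} and are reproved in shorter form. Perturbing an operator by the sign of a second-order term is an idea from F.-H.~Lin's $W^{2,\varepsilon}$ estimate \cite{FHLin}. There it turns a lower bound for solutions into a Hessian bound, whereas here it serves to prove the lower bound. The new step is Proposition~\ref{prop:key}, which we have not found in the literature.

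Section~\ref{sec:setting} states the problem and the theorem. Section~\ref{sec:linear} contains the linear estimates, and Section~\ref{sec:conv} proves \eqref{eq:intro} and the theorem. Section~\ref{sec:rate} derives the rate, and Section~\ref{sec:end} discusses the limits of the method.

\section{The Bellman Equation and Howard Iteration}\label{sec:setting}
Let $\Omega\subset\R^d$ be a smooth bounded domain, $T>0$, and $Q=(0,T)\times\Omega$. The equation below is associated with a controlled diffusion that has covariance $2A^\alpha$, drift $b^\alpha$, discount rate $c^\alpha$, and running reward $f^\alpha$, and is stopped on leaving $\Omega$. The variable $\tau$ is the time to maturity. The terminal reward $g\in C^\infty(\overline\Omega)$ vanishes on $\partial\Omega$, and we regard it as a function on $Q$ independent of $\tau$.

Write $\norm\cdot_p$ for the norm of $L^p(Q)$ and $|\cdot|$ for the Euclidean or Frobenius norm. Let $X_p=W^{2,1}_p(Q)$, with
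\[
 \norm w_{X_p}=\norm w_p+\norm{Dw}_p+\norm{D^2w}_p+\norm{w_\tau}_p .
\]
Let $X_p^0$ be the subspace with zero initial and lateral traces, and put $\mathcal X_p=g+X_p^0$. Relations between functions hold almost everywhere.

\begin{assumption}[Data]\label{ass}
The set $U$ of actions is compact and metrizable. The coefficients $A^\alpha,b^\alpha,c^\alpha,f^\alpha$ are uniformly bounded, measurable in $(\tau,x)$, and continuous in $\alpha\in U$. Moreover $0\le c^\alpha\le C_0$ and
\[
 A^\alpha=a^\alpha S+E^\alpha,\qquad 0<\underline a\le a^\alpha\le\overline a,\qquad |E^\alpha|\le e_0<\underline a,
\]
where $E^\alpha$ is symmetric and $S\ge s_0I$, $s_0>0$, is a smooth symmetric matrix field on $\overline Q$ that does not depend on $\alpha$. Finally, either
\begin{enumerate}[label=(\roman*),leftmargin=*,nosep]
\item $e_0=0$, so that $A^\alpha=a^\alpha S$; or
\item $S=I$ and $\Omega$ is convex.
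\end{enumerate}
\end{assumption}

These are the two cases of \cite[Assumption 2.1]{Miao}. Put
\[
 L^\alpha w=w_\tau-A^\alpha:D^2w-b^\alpha\cdot Dw+c^\alpha w .
\]
The Bellman equation is
\begin{equation}\label{eq:HJB}
 F(u):=\min_{\alpha\in U}\,(L^\alpha u-f^\alpha)=0,\qquad u\in\mathcal X_2 .
\end{equation}
A policy is a measurable map $Q\to U$. Start from any $u^0\in C^\infty(\overline Q)$ with the same initial and lateral values as $g$. Given $u^n$, choose a policy $\alpha_n$ that attains the minimum in $F(u^n)$, or equivalently maximizes the Hamiltonian. Such a policy exists by the measurable maximum theorem \cite[Theorem 18.19]{AB}. Then solve
\begin{equation}\label{eq:Howard}
 L^{\alpha_n}u^{n+1}=f^{\alpha_n},\qquad u^{n+1}\in\mathcal X_{p_*}.
\end{equation}
The residual is $R_n=-F(u^n)$.

\begin{theorem}[Global strong convergence {\cite[Theorem 2.2]{Miao}}]\label{thm:main}
Let Assumption~\ref{ass} hold. There is $p_*>2$ such that the following statements are true for every initial guess and every choice of the policies $\alpha_n$.
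\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Each problem \eqref{eq:Howard} has exactly one solution, and
\[
 u^1\le u^2\le\cdots,\qquad
 \sup_{n\ge0}\norm{u^n}_{X_{p_*}}+\sup_{n\ge1}\norm{u^n}_\infty<\infty .
\]
\item There is exactly one solution $u\in\mathcal X_2$ of \eqref{eq:HJB}. It lies in $X_{p_*}\cap L^\infty(Q)$, and $u^n\to u$ in $X_2$.
\item For $n\ge1$ we have $R_n\ge0$ and $\norm{u^n-u}_{X_2}\le C\norm{R_n}_2$. Moreover $\norm{R_n}_2\to0$.
\end{enumerate}
The bounds do not depend on the choice of the policies.
\end{theorem}

No restriction is placed on $T$ or on $\overline a/\underline a$, and the discount may vanish. Below, $C$ denotes constants that depend only on $\Omega$, $T$, $g$, and the data in Assumption~\ref{ass}.

\section{Linear Estimates near a Reference Operator}\label{sec:linear}
Set
\[
 a_*=\frac{\overline a+\underline a}2,\qquad d_*=\frac{\overline a-\underline a}2,\qquad
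 Bw=\operatorname{div}(SDw),\qquad L_*=\partial_\tau-a_*B .
\]
We quote two classical facts about smooth operators.
\begin{itemize}[leftmargin=*]
\item The map $L_*:X_p^0\to L^p(Q)$ is an isomorphism for $2\le p\le4$ \cite[Chapter IV, Theorem 9.1]{LSU}.
\item If $\Omega$ is convex, then $\norm{D^2v}_{L^2(\Omega)}\le\norm{\Delta v}_{L^2(\Omega)}$ for $v\in H^2(\Omega)\cap H^1_0(\Omega)$. This is the Miranda--Talenti inequality; see \cite{MPS,SS}.
\end{itemize}

Let $b_0$ be a bound for $|b^\alpha-a^\alpha\operatorname{div}S|$. Denote by $\cP$ the set of operators
\[
 Pw=\xi Bw+E:D^2w+\beta\cdot Dw-cw
\]
whose coefficients are measurable, with $E$ symmetric, and satisfy
\[
 |\xi|\le d_*,\qquad |E|\le e_0,\qquad |\beta|\le b_0,\qquad 0\le c\le C_0 .
\]
For every action or policy $\alpha$ we have $L^\alpha=L_*-P^\alpha$ with $P^\alpha\in\cP$: take $\xi=a^\alpha-a_*$ and $\beta=b^\alpha-a^\alpha\operatorname{div}S$.\footnote{The splitting of $A^\alpha$ can be taken measurable. In case (i), $a^\alpha=\operatorname{tr}A^\alpha/\operatorname{tr}S$. In case (ii), let $a^\alpha$ be the point of $[\underline a,\overline a]$ nearest to $\operatorname{tr}A^\alpha/d$, which minimizes $|E^\alpha|$.} Each $P\in\cP$ obeys the pointwise bound
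\[
 |Pw|\le\cM w:=d_*|Bw|+e_0|D^2w|+b_0|Dw|+C_0|w| .
\]
The hypothesis $e_0<\underline a$ says that $d_*+e_0<a_*$. We may therefore fix $\varepsilon,\rho\in(0,1)$ with
\begin{equation}\label{eq:room}
 (1+\varepsilon)(d_*+e_0)<\rho a_* .
\end{equation}
We work in the slightly larger class $(1+\varepsilon)\cP$. It contains $\eta P$ whenever $P\in\cP$ and $\eta:Q\to[0,1+\varepsilon]$ is measurable. If $P\in(1+\varepsilon)\cP$, then $L_*-P$ is uniformly parabolic: since $E=0$ or $S=I$, its leading matrix satisfies $(a_*+\xi)S+E\ge(1-\rho)a_*s_0I$.

For $\kappa>0$ let $\dd m=e^{-2\kappa\tau}\dd\tau\dd x$. We write $\norm\cdot$ and $\langle\cdot,\cdot\rangle$, without subscript, for the norm and inner product of $L^2(m)$.

\begin{lemma}[Nearness]\label{lem:near}
If $\kappa$ is large enough, then
\begin{equation}\label{eq:near}
 (1+\varepsilon)\norm{\cM w}\le\rho\norm{L_*w}\qquad\text{for all }w\in X_2^0 .
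\end{equation}
\end{lemma}
\begin{proof}
By density we may assume that $w$ is smooth in $\tau$ with values in $H^2\cap H^1_0$. Let $\kappa s_0\ge\norm{S_\tau}_\infty$. Integration by parts in $x$ and then in $\tau$ gives
\[
 -2\langle w_\tau,Bw\rangle
 =e^{-2\kappa T}\!\int_\Omega(SDw\cdot Dw)(T)\dd x+\langle(2\kappa S-S_\tau)Dw,Dw\rangle
 \ge\kappa s_0\norm{Dw}^2 .
\]
Expanding the square $\norm{w_\tau-a_*Bw}^2$, we obtain
\[
 \norm{L_*w}^2\ge a_*^2\norm{Bw}^2+a_*s_0\kappa\norm{Dw}^2 .
\]
Now use the Poincar\'e inequality and, in case (ii), the Miranda--Talenti inequality on each time slice. With $C$ independent of $\kappa$,
\[
 \norm{\cM w}\le(d_*+e_0)\norm{Bw}+C\norm{Dw}
 \le\Bigl(\frac{d_*+e_0}{a_*}+\frac C{\sqrt\kappa}\Bigr)\norm{L_*w}.
\]
The claim follows from \eqref{eq:room}.
\end{proof}

Fix such a $\kappa$. The norms of $L^p(m)$ and $L^p(Q)$ are then equivalent, and $\norm{L_*w}$ is an equivalent norm on $X_2^0$.

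\begin{lemma}[Solvability and maximum principle]\label{lem:linear}
There is $p_*>2$ such that every operator $L=L_*-P$ with $P\in(1+\varepsilon)\cP$ has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For $p\in\{2,p_*\}$, the map $L:X_p^0\to L^p(Q)$ is bijective and $\norm w_{X_p}\le C\norm{Lw}_p$.
\item If $w\in X_2^0$ and $Lw\le\lambda$ for a constant $\lambda\ge0$, then $w\le\lambda\tau$. In particular, $L^{-1}$ preserves order.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $L=(I-PL_*^{-1})L_*$. The operator $PL_*^{-1}$ has norm at most $\rho$ on $L^2(m)$ by \eqref{eq:near}, and at most $C$ on $L^4(m)$. By the Riesz--Thorin theorem, its norm on $L^{p_*}(m)$ is at most $(1+\rho)/2$ for some $p_*\in(2,4)$ independent of $P$. A Neumann series inverts $I-PL_*^{-1}$ for both exponents.

(b) Extend $\xi,E,\beta,c$ by zero and mollify them. The bounds on these coefficients are convex and allow the value zero. We therefore obtain operators $L_j=L_*-P_j$ with $P_j\in(1+\varepsilon)\cP$, whose coefficients are smooth and converge almost everywhere to those of $L$. Put $w_j=L_j^{-1}Lw$ and $z=w_j-\lambda\tau$. Then $L_jz\le0$, and $z_+$ has zero initial and lateral traces. Multiplying by $z_+$ and integrating by parts gives $\frac{\mathrm d}{\mathrm d\tau}\int_\Omega z_+^2\le C_j\int_\Omega z_+^2$. Hence $w_j\le\lambda\tau$. By (a) and dominated convergence,
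\[
 \norm{w_j-w}_{X_2}\le C\norm{(L-L_j)w}_2\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Comparison of Inverses and Strong Convergence}\label{sec:conv}
We first record the usual monotonicity of the iteration. Put $\delta_n=u^{n+1}-u^n$.

\begin{lemma}[Bounds and monotonicity]\label{lem:iter}
Each step \eqref{eq:Howard} has exactly one solution. For $n\ge1$,
\[
 \norm{u^n}_{X_{p_*}}+\norm{u^n}_\infty+\norm{R_n}_{p_*}\le C,\qquad
 L^{\alpha_n}\delta_n=R_n\ge0,\qquad \delta_n\ge0 .
\]
Moreover $\norm{\delta_n}_2\to0$.
\end{lemma}
\begin{proof}
Step \eqref{eq:Howard} reads $L^{\alpha_n}(u^{n+1}-g)=f^{\alpha_n}-L^{\alpha_n}g$, and the right side is bounded in absolute value by $C$. Lemma~\ref{lem:linear} gives unique solvability and both bounds on $u^{n+1}$. For $n\ge1$, the choice of $\alpha_n$ gives
\[
 L^{\alpha_n}\delta_n=f^{\alpha_n}-L^{\alpha_n}u^n=R_n\ge f^{\alpha_{n-1}}-L^{\alpha_{n-1}}u^n=0 .
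\]
This bounds $R_n$ in $L^{p_*}$, and $\delta_n\ge0$ by Lemma~\ref{lem:linear}(b). A uniformly bounded increasing sequence converges in $L^2(Q)$, so $\norm{\delta_n}_2\to0$.
\end{proof}

The next proposition takes the place of the growth estimate. We split a source $r\ge0$ into two parts. The response of $L_*$ to the first part lies below $L^{-1}r$. The second part is smaller than $r$ in $L^2(m)$ by a fixed factor, and its response under $L$ is still controlled by $L^{-1}r$, so the splitting can be repeated.

\begin{proposition}[Comparison with the reference operator]\label{prop:key}
Let $L=L_*-P$ with $P\in\cP$, and put $\Lambda=1+2/\varepsilon$. For every nonnegative $r\in L^2(Q)$ and every integer $k\ge0$,
\begin{equation}\label{eq:key}
 \norm{L_*^{-1}r}_2\le\Lambda^k\norm{L^{-1}r}_2+C\rho^k\norm r_2 .
\end{equation}
\end{proposition}
\begin{proof}
We construct $r'\ge0$ such that
\begin{equation}\label{eq:step}
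 \norm{r'}\le\rho\norm r,\qquad
 L^{-1}r'\le\Lambda L^{-1}r,\qquad
 L_*^{-1}r\le L^{-1}r+L_*^{-1}r' .
\end{equation}
By \eqref{eq:near}, the map $w\mapsto L_*^{-1}(r+Pw-\varepsilon|Pw|)$ is a contraction of $X_2^0$ in the norm $\norm{L_*w}$. Its fixed point solves
\begin{equation}\label{eq:aux}
 Lw+\varepsilon|Pw|=r .
\end{equation}
Equivalently, $(L_*-\eta P)w=r$ with $\eta=1-\varepsilon\operatorname{sgn}(Pw)$. Since $\eta P\in(1+\varepsilon)\cP$, Lemma~\ref{lem:linear}(b) gives $w\ge0$. Applying $L^{-1}$ to \eqref{eq:aux}, we find $w+\varepsilon L^{-1}|Pw|=L^{-1}r$. Both terms on the left are nonnegative, so
\begin{equation}\label{eq:both}
 0\le w\le L^{-1}r,\qquad L^{-1}|Pw|\le\varepsilon^{-1}L^{-1}r .
\end{equation}

Put $q=L_*w$, $\mu=1-\rho^2$, and $r'=|r-\mu q|$. Since $r-q=-\eta Pw$, we have $|r-q|\le2|Pw|$ and, by \eqref{eq:near}, $\norm{r-q}\le\rho\norm q$. Expanding the squares gives
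\begin{equation}\label{eq:swap}
 \norm{r-\mu q}^2-\rho^2\norm r^2=\mu\bigl(\norm{r-q}^2-\rho^2\norm q^2\bigr)\le0,
\end{equation}
which is the first inequality in \eqref{eq:step}. For the second, apply $L^{-1}$ to
\[
 r'=|\rho^2r+\mu(r-q)|\le r+2|Pw|
\]
and use \eqref{eq:both}. For the third, apply $L_*^{-1}$ to $r\le\mu L_*w+r'$ and use \eqref{eq:both} again.

Now set $r_0=r$ and $r_{j+1}=r_j'$. By \eqref{eq:step} and $\Lambda\ge2$,
\[
 0\le L_*^{-1}r\le\sum_{j<k}\Lambda^jL^{-1}r+L_*^{-1}r_k\le\Lambda^kL^{-1}r+L_*^{-1}r_k,
 \qquad \norm{r_k}\le\rho^k\norm r .
\]
Taking $L^2(Q)$ norms proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:iter} contains (i) and the sign of $R_n$.

\emph{The residual vanishes.} Let $\phi\in C_c^\infty(Q)$, and move $L_*$ onto $\phi$:
\[
 \norm{R_n}_1=\int_QR_n=-\int_Q(L_*^{-1}R_n)(\phi_\tau+a_*B\phi)+\int_QR_n(1-\phi).
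\]
Proposition~\ref{prop:key}, with $L=L^{\alpha_n}$ and $r=R_n$, gives
\begin{equation}\label{eq:test}
 \norm{R_n}_1\le C\norm{\phi_\tau+a_*B\phi}_2\bigl(\Lambda^k\norm{\delta_n}_2+\rho^k\bigr)+C\norm{1-\phi}_2 .
\end{equation}
Let $n\to\infty$, then $k\to\infty$, and then $\phi\to1$ in $L^2$. This shows that $\norm{R_n}_1\to0$. By H\"older's inequality and the bound in $L^{p_*}$,
\begin{equation}\label{eq:holder}
 \norm{R_n}_2\le C\norm{R_n}_1^{\vartheta}\longrightarrow0,\qquad \vartheta=\frac{p_*-2}{2(p_*-1)} .
\end{equation}

\emph{The iterates converge.} Since $F(v)=L_*v-\max_\alpha(P^\alpha v+f^\alpha)$, any $v,w\in\mathcal X_2$ satisfy
\[
 |F(v)-F(w)-L_*(v-w)|\le\cM(v-w).
\]
By \eqref{eq:near}, $\norm{F(v)-F(w)}$ lies between $(1-\rho)\norm{L_*(v-w)}$ and $(1+\rho)\norm{L_*(v-w)}$. Thus
\begin{equation}\label{eq:stable}
 C^{-1}\norm{v-w}_{X_2}\le\norm{F(v)-F(w)}_2\le C\norm{v-w}_{X_2}.
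\end{equation}
As $F(u^n)=-R_n\to0$ in $L^2$, the sequence $u^n$ is Cauchy in $X_2$, and its limit $u\in\mathcal X_2$ satisfies $F(u)=0$. The first inequality in \eqref{eq:stable} also gives uniqueness and $\norm{u^n-u}_{X_2}\le C\norm{R_n}_2$. The bounds in $X_{p_*}$ and $L^\infty$ hold for $u$ by Fatou's lemma along a subsequence converging almost everywhere together with its derivatives.
\end{proof}

\section{Algebraic Convergence}\label{sec:rate}
A rate follows by choosing $\phi$ and $k$ in \eqref{eq:test} explicitly. This section is not needed for Theorem~\ref{thm:main}.

\begin{corollary}[Rate for rough policies]\label{cor:rate}
Under Assumption~\ref{ass}, there are $\gamma\in(0,1)$ and $C$, independent of the initial guess and of the policies, such that for $n\ge1$,
\[
 \norm{u^n-u}_{X_2}\le C\norm{u^{n+1}-u^n}_2^{\gamma},\qquad
 \norm{u^n-u}_{X_2}\le Cn^{-\gamma^2/2}.
\]
\end{corollary}
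\begin{proof}
For $0<h\le1$, let $\phi$ be the mollification, at scale $h/2$, of the indicator of the points of $Q$ at distance more than $h$ from $\partial Q$. Then $\norm{\phi_\tau+a_*B\phi}_2\le Ch^{-2}$ and $\norm{1-\phi}_2\le Ch^{1/2}$. With $h=\rho^{2k/5}$, inequality \eqref{eq:test} becomes
\[
 \norm{R_n}_1\le C\rho^{k/5}\bigl((\Lambda/\rho)^k\norm{\delta_n}_2+1\bigr).
\]
If $0<\norm{\delta_n}_2\le1$, take the largest $k$ with $(\Lambda/\rho)^k\norm{\delta_n}_2\le1$. This yields
\[
 \norm{R_n}_1\le C\norm{\delta_n}_2^{\theta/5},\qquad \theta=\frac{\log(1/\rho)}{\log(\Lambda/\rho)} .
\]
For other values of $\norm{\delta_n}_2$ this bound is immediate from Lemma~\ref{lem:iter}. Together with \eqref{eq:holder} and \eqref{eq:stable}, it proves the first estimate with $\gamma=\theta\vartheta/5$.

The increments are nonnegative, so $\sum_{j\ge1}\norm{\delta_j}_2^2\le\norm{u-u^1}_2^2\le C$. Hence $\norm{\delta_j}_2\le Cn^{-1/2}$ for some $1\le j\le n$. Since $0\le\delta_n\le u-u^j$, the first estimate at index $j$ gives $\norm{\delta_n}_2\le Cn^{-\gamma/2}$. The first estimate at index $n$ now gives the second.
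\end{proof}

\section{Conclusions}\label{sec:end}
Strong convergence of Howard iteration follows from the nearness estimate \eqref{eq:near} and the weak maximum principle, because both remain valid in a slightly larger class of operators. Proposition~\ref{prop:key} is less general than the growth estimate it replaces, which applies to all uniformly parabolic operators. Nothing is lost for Theorem~\ref{thm:main}, whose hypotheses already imply nearness.

The exponent in Corollary~\ref{cor:rate} is small, and we do not know whether the convergence is geometric. We have not treated general diffusion matrices, nor revisited the results of \cite{Miao} on entropy regularization and quadratic convergence.

\end{document}
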